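\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Uniform distance preserving extensions: a short proof]
{A short proof of Ciosmak's theorem on Kirszbraun extensions
preserving uniform distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ map a subset of a real Hilbert space into a real Hilbert space $Y$.
Ciosmak proved that $1$-Lipschitz maps can always be extended without
increasing their uniform distance from $v$ if and only if $v$ satisfies a
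barycentric inequality for combinations of at most $\dim Y$ points.  We give
a short proof of both implications.  For necessity, we maximise the difference
of the squares of the two sides of the inequality.  Once one coordinate is
added to the domain, the first-order condition at the maximum yields the
required isometric test map.  This replaces the reduction to an affinely
independent minimal support and the analysis of its affine interpolant.
\end{abstract}

\maketitle

\section{Introduction and main result}

By the theorem of Kirszbraun and Valentine
\cite{Kirszbraun1934,Valentine1945}, a partially defined $1$-Lipschitz map
from one real Hilbert space to another is the restriction of a globally
defined one.  Schoenberg \cite{Schoenberg1953} gave a short variational proof,
and Minty \cite{Minty1970} derived a general extension principle from the
minimax theorem.  A recent account of the subject is \cite{Gutev2026}.

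Ciosmak \cite{CiosmakThesis,Ciosmak2021,Ciosmak2024} studied when the
extension can also be kept as close to a reference map $v\colon X\to Y$ as the
original map was.  He showed that condition $(\mathrm C)$ below is sufficient
\cite{CiosmakThesis,Ciosmak2024}, and conjectured its necessity for
finite-dimensional targets \cite[\S4.3.5]{CiosmakThesis}.  He proved necessity
first for $\dim Y\leq3$ or convex $X$ \cite[Theorem~1.2]{Ciosmak2024}, and
then in full generality \cite[Theorem~1.1]{Ciosmak2026}.  The latter is the
only proof of the general case known to us.  This note gives a simpler one.

We keep the strategy of \cite{Ciosmak2024,Ciosmak2026}: given a violation of
$(\mathrm C)$, place an isometric copy of the points involved in $Y$ and
translate it far away.  The difficulty is to place the copy so that its
displacements from the values of $v$ are orthogonal to the direction of
translation.  In \cite{Ciosmak2026} this is done by fixing a scalar component
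of $v$, choosing a violation of minimal support, proving affine independence
through the extreme points of a polytope, bounding the slope of an affine
interpolant by a further minimisation, and building the embedding from an
operator square root.  We also pass to an extremal violation, but we let the
direction vary with the weights and maximise a single quadratic form.  Its
first-order condition is the orthogonality that is needed, and
Proposition~\ref{prop:copy} takes the place of all the steps just listed.

Write $\Delta_k=\{t\in[0,\infty)^k\mid t_1+\dots+t_k=1\}$.

\begin{theorem}[Ciosmak]\label{thm:main}
Consider real Hilbert spaces $Z$ and $Y$ and a map $v\colon X\to Y$ on an
arbitrary set $X\subset Z$.  Each of the following conditions implies the
other.
\begin{enumerate}[label={},leftmargin=2.6em,itemsep=0.6em]
\item[\textup{$(\mathrm E)$}] If $A\subset X$, $\rho\geq0$, and
$u\colon A\to Y$ is $1$-Lipschitz with $\norm{u-v}\leq\rho$ on $A$, then $u$
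extends to a $1$-Lipschitz map $\widetilde u\colon X\to Y$ with
$\norm{\widetilde u-v}\leq\rho$ on $X$.
\item[\textup{$(\mathrm C)$}] If $k$ is an integer with $1\leq k\leq\dim Y$,
$x_0,\ldots,x_k\in X$, and $t\in\Delta_k$, then
\[
 \norm{v(x_0)-\sum_{i=1}^k t_iv(x_i)}\leq\norm{x_0-\sum_{i=1}^k t_ix_i}.
\]
\end{enumerate}
\end{theorem}

The proof of necessity uses only linear algebra and calculus.  We also prove
sufficiency, which \cite{Ciosmak2026} quotes from \cite{Ciosmak2024}.  There
we follow the reduction to finitely many balls in
\cite[Section~3]{Ciosmak2024}, but the same first-order condition replaces the
appeals to the theorems of Kirszbraun and Minty.  That part uses Zorn's lemma,
the weak compactness of closed balls in a Hilbert space, and Helly's theorem
\cite{Helly1923}: a finite family of convex sets in $\R^m$ with empty
intersection has a subfamily of at most $m+1$ sets with empty intersection.

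\section{An aligned isometric copy}

A bar will denote the mean with respect to the weights under consideration;
thus $\bar x=\sum_{i=1}^k t_ix_i$.  If $t$ maximises a polynomial
$\Phi\colon\R^k\to\R$ over $\Delta_k$, then the usual first-order condition
reads
\begin{equation}\label{eq:first-order}
 \partial_i\Phi(t)=\max_j\partial_j\Phi(t)\qquad\text{whenever }t_i>0.
\end{equation}
Indeed, if $t_i>0$ and $\partial_j\Phi(t)>\partial_i\Phi(t)$, moving a little
weight from $i$ to $j$ increases $\Phi$.

\begin{proposition}[Aligned isometric copy]\label{prop:copy}
Let $x_1,\ldots,x_k\in Z$ and $v_1,\ldots,v_k\in Y$, where
$1\leq k\leq\dim Y$.  Suppose that $t$ maximises
\[
 \Phi(s)=\norm{\sum_{i=1}^k s_iv_i}^2-\norm{\sum_{i=1}^k s_ix_i}^2
\]
over $\Delta_k$ and that $M=\Phi(t)>0$.  Then there are
$y_1,\ldots,y_k\in Y$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{y_i-y_j}=\norm{x_i-x_j}$ for all $i,j$;
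\item $\bar y=\bar v$;
\item $y_i-v_i$ is orthogonal to $\bar v$ whenever $t_i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:first-order}, the numbers
$\frac12\partial_i\Phi(t)=\ip{v_i}{\bar v}-\ip{x_i}{\bar x}$ with $t_i>0$ are
all equal.  Their weighted mean is $\norm{\bar v}^2-\norm{\bar x}^2=M$, so
\begin{equation}\label{eq:stationary}
 \ip{v_i}{\bar v}=\ip{x_i}{\bar x}+M\qquad\text{whenever }t_i>0.
\end{equation}
The vectors $p_i=(x_i,\sqrt M)$ in the orthogonal sum $Z\oplus\R$ span a space
$V$ of dimension at most $k\leq\dim Y$, and their mean
$\bar p=(\bar x,\sqrt M)$ has the same nonzero norm as $\bar v$.  Hence there
is a linear isometric embedding $Q\colon V\to Y$ with $Q\bar p=\bar v$: send
an orthonormal basis of $V$ beginning with $\bar p/\norm{\bar p}$ to an
orthonormal system beginning with $\bar v/\norm{\bar v}$.  The points
$y_i=Qp_i$ satisfy (i) and (ii).  Since
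\[
 \ip{y_i}{\bar v}=\ip{p_i}{\bar p}=\ip{x_i}{\bar x}+M,
\]
assertion (iii) is \eqref{eq:stationary}.
\end{proof}

\section{The variance inequality}

The facts in this section are standard.  For $t\in\Delta_k$ and points
$z,u_1,\ldots,u_k$ of a Hilbert space, expanding the squares gives
\begin{equation}\label{eq:variance}
 \sum_i t_i\norm{z-u_i}^2
 =\norm{z-\bar u}^2+\frac12\sum_{i,j}t_it_j\norm{u_i-u_j}^2.
\end{equation}
Suppose that these points lie in $Y$, that $x_0,\ldots,x_k\in Z$, and that
$\norm{u_i-u_j}\leq\norm{x_i-x_j}$ for $1\leq i,j\leq k$.  Subtracting from
\eqref{eq:variance} the same identity for $x_0,\ldots,x_k$, we obtain
\begin{equation}\label{eq:comparison}
 \sum_i t_i\bigl(\norm{z-u_i}^2-\norm{x_0-x_i}^2\bigr)
 \leq\norm{z-\bar u}^2-\norm{x_0-\bar x}^2,
\end{equation}
with equality if $\norm{u_i-u_j}=\norm{x_i-x_j}$ for $1\leq i,j\leq k$.

The next lemma is needed only for sufficiency.  It is a duality statement of
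the kind underlying \cite{Schoenberg1953,Minty1970}.  We write $B(c,r)$ for
the closed ball with centre $c$ and radius $r\geq0$.

\begin{lemma}\label{lem:balls}
If a family of closed balls in $Y$ has no common point, then it has finitely
many members $B(c_i,r_i)$, $1\leq i\leq n$, with $n\leq\dim Y+1$, such that
for some positive numbers $\lambda_i$,
\[
 \sum_{i=1}^n\lambda_i\bigl(\norm{z-c_i}^2-r_i^2\bigr)>0
 \qquad\text{for all }z\in Y.
\]
\end{lemma}

\begin{proof}
By weak compactness, finitely many of the balls, say $B(c_i,r_i)$ for
$1\leq i\leq n$, have no common point.  If $\dim Y<\infty$, Helly's theorem
lets us take $n\leq\dim Y+1$.  Put $h_i(z)=\norm{z-c_i}^2-r_i^2$, and let
$\lambda$ maximise
\[
 \Psi(s)=\sum_i s_i\bigl(\norm{c_i}^2-r_i^2\bigr)-\norm{\sum_i s_ic_i}^2
\]
over $\Delta_n$.  With $\bar c=\sum_i\lambda_ic_i$, we have
$\partial_i\Psi(\lambda)=h_i(\bar c)-\norm{\bar c}^2$.  Thus
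\eqref{eq:variance} and \eqref{eq:first-order} give, for every $z$,
\[
 \sum_i\lambda_ih_i(z)\geq\sum_i\lambda_ih_i(\bar c)=\max_jh_j(\bar c).
\]
The maximum is positive because $\bar c$ lies outside one of the balls.
Finally, discard the indices with $\lambda_i=0$.
\end{proof}

\section{Proof of the characterisation}

In both parts we abbreviate $v_i=v(x_i)$ and $u_i=u(x_i)$.

\begin{proof}[Proof that $(\mathrm E)$ implies $(\mathrm C)$]
Assume $(\mathrm E)$, and let $x_0,\ldots,x_k$, with $k\leq\dim Y$, violate
$(\mathrm C)$ for some weights.  Neither condition is affected by translations
of $Z$ or $Y$, so we may take $x_0=0$ and $v(x_0)=0$.  The form $\Phi$ of
Proposition~\ref{prop:copy} then has a positive maximum on $\Delta_k$.  Take a
maximiser $t$ and the points $y_i$ given by the proposition, and discard the
indices with $t_i=0$.  In particular, $\norm{\bar v}>\norm{\bar x}$.

Put $b=\max_i\norm{y_i-v_i}$.  For $R>0$, define $u$ on the remaining points
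$x_i$, $i\geq1$, by
\[
 u(x_i)=y_i+R\frac{\bar v}{\norm{\bar v}}.
\]
By (i), $u$ is well defined and preserves distances.  By (iii) and Pythagoras'
theorem, $\norm{u_i-v_i}\leq\sqrt{R^2+b^2}$.  Hence $(\mathrm E)$ provides a
point $z=\widetilde u(0)$ with
\[
 \norm z\leq\sqrt{R^2+b^2},
 \qquad\norm{z-u_i}\leq\norm{x_i}\quad\text{for all }i.
\]
The equality case of \eqref{eq:comparison} gives
$\norm{z-\bar u}\leq\norm{\bar x}$.  Therefore, by (ii),
\[
 \norm{\bar v}+R=\norm{\bar u}\leq\norm{\bar u-z}+\norm z
 \leq\norm{\bar x}+\sqrt{R^2+b^2}.
\]
Letting $R\to\infty$ gives $\norm{\bar v}\leq\norm{\bar x}$, a contradiction.
\end{proof}

\begin{proof}[Proof that $(\mathrm C)$ implies $(\mathrm E)$]
Let $A$, $\rho$, and $u$ be as in $(\mathrm E)$.  Both constraints on $u$ pass
to unions of chains of extensions, so by Zorn's lemma it is enough to extend
$u$ to one further point $x_0\in X\setminus A$.  That is, we need a point
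common to
\[
 B(v(x_0),\rho)\qquad\text{and}\qquad
 B(u(x),\norm{x_0-x}),\quad x\in A.
\]
Suppose that there is none, and apply Lemma~\ref{lem:balls}.  The lemma cannot
select the first ball alone, as the choice $z=v(x_0)$ shows.  Let the other
selected balls correspond to $x_1,\ldots,x_k\in A$, and rescale all the
weights so that these balls have weights $t\in\Delta_k$.  Let $\tau$ be the
resulting weight of the first ball, with $\tau=0$ if it is not selected.  By
\eqref{eq:comparison}, for all $z\in Y$,
\[
 \tau\bigl(\norm{z-v(x_0)}^2-\rho^2\bigr)
 +\bigl(\norm{z-\bar u}^2-\norm{x_0-\bar x}^2\bigr)>0.
\]
Taking $z=\bar u$ shows that $\tau\neq0$.  Thus $k+1$ balls were selected, and
$k\leq\dim Y$.  Now take $z=v(x_0)+\bar u-\bar v$.  The first bracket is
nonpositive because
$\norm{\bar u-\bar v}\leq\sum_it_i\norm{u_i-v_i}\leq\rho$, and the second is
nonpositive by $(\mathrm C)$.  This contradiction completes the proof of
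Theorem~\ref{thm:main}.
\end{proof}

\section{The four-point obstruction revisited}

We close by explaining why affine independence is not needed.  In
\cite[Example~4.10]{Ciosmak2024}, discussed again in
\cite[Section~5]{Ciosmak2026}, the points $a_1,\ldots,a_4$ are the vertices of
a square, with $a_1+a_4=a_2+a_3$.  For a certain unit vector $w$, the numbers
$\ip{v(a_i)}{w}$ fail this relation.  Every isometric copy $y_1,\ldots,y_4$ of
the square satisfies it, so the vectors $y_i-v(a_i)$ cannot all be orthogonal
to $w$.

The argument of \cite{Ciosmak2026} avoids this by passing to a support with no
affine relations at all.  It is enough, however, that the relevant component
of $v$ should respect whatever relations are present, and at a maximiser of
$\Phi$ this is automatic.  By \eqref{eq:stationary}, the function
$x\mapsto\ip{v(x)}{\bar v}$ agrees with the affine function
$x\mapsto\ip{x}{\bar x}+M$ at every point of positive weight.

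\end{document}
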